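\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,22cm}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}
\title{\bf Compactness and metric entropy for planar Hamilton-Jacobi equations without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the regularizing effect of
\[
u_t+H(D_xu)=0,\qquad (t,x)\in(0,\infty)\times\R^2,
\]
with no convexity or coercivity assumption. For a real analytic $H$ whose gradient has discrete fibers, we prove that the solution map $S_T$ is compact in ${\bf W}^{1,1}_{\rm loc}$ if and only if $H$ is affine on no line, and we bound the metric entropy of its image. The Hessian of $H$ may change signature and may vanish. Compactness also holds for a generic smooth $H$. The main tool is an estimate, with a power rate, of the gradient at time $T$ in terms of coarse increments of the initial datum. A counter-example shows that the assumption on the fibers cannot be dropped: there is a coercive polynomial Hamiltonian, affine on no line, for which oscillations of every frequency persist forever.
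\end{abstract}

\section{Introduction}
Let $S_t$ be the semigroup of viscosity solutions \cite{CL} of
\begin{equation}\label{HJ}
u_t(t,x)+H\big(D_xu(t,x)\big)=0,\qquad (t,x)\in(0,\infty)\times\R^d .
\end{equation}
It preserves Lipschitz bounds for every $H$. Whether it also damps the oscillations of the gradient, so that $S_T$ is compact in ${\bf W}^{1,1}_{\rm loc}$, depends on the nonlinearity of $H$. Following a suggestion of Lax, one measures this effect by the $\ve$-entropy of \cite{KT}.

\begin{definition}
For a subset $F$ of a metric space $E$, the $\ve$-entropy $\mathcal H_\ve(F|E)$ is the base $2$ logarithm of the least number of sets of diameter at most $2\ve$ needed to cover $F$.
\end{definition}

When $d=1$, the derivative $u_x$ solves a scalar conservation law. Compactness then holds exactly when $H$ is affine on no interval, by Tartar's theorem \cite{Ta}. Entropy estimates were obtained in \cite{DLG} for uniformly convex fluxes and in \cite{AGN} for more degenerate ones, and Marconi \cite{Ma} proved generalized $BV$ bounds under Tartar's condition alone.

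When $d\ge2$, Ancona, Cannarsa and Nguyen \cite{ACN} found the order $\ve^{-d}$ for uniformly convex $H$. Bianchini, Dutta and Nguyen \cite{BDN} treated uniformly directionally convex $H$ by means of a $BV$ bound on $DH(D_xu)$, and showed that this bound can fail for a strictly convex $H$. Panov \cite{Pa} characterized the decay of almost periodic solutions for convex $H$. All these results rest on the Hopf-Lax formula. Without convexity there is no such formula and no semiconcavity. Evans \cite{E1,E2} introduced adjoint and envelope representations for that case, but we know of no counterpart of Tartar's criterion in the literature.

In this paper we prove one in the plane. From now on $d=2$ and $H$ is real analytic. We use two assumptions.
\begin{itemize}
\item[{\bf (H1)}] $H$ is affine on no line.
\item[{\bf (H2)}] For every $v\in\R^2$, the set $\{p: DH(p)=v\}$ is discrete.
\end{itemize}
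Geometrically, the graph of $H$ contains no line, and no plane is tangent to it along a curve. For instance, both conditions hold for $p_1^{2n}+p_2^{2n}$ plus an arbitrary polynomial of lower degree. Our first result is a gradient bound.

\begin{theorem}\label{T1}
Assume {\bf (H1)-(H2)}. For every $M>0$ there exist $C,\alpha>0$ with the following property. Let ${\rm Lip}[u_0]\le M$, $|\bar p|\le M$, $0\le\lambda\le2M$ and $\delta>0$, and suppose that
\[
u_0(x+z)-u_0(x)-\bar p\cdot z\le\lambda|z|+\delta\qquad\text{for all }x,z\in\R^2 .
\]
Then, for every $T>0$,
\begin{equation}\label{grad}
\|D_xS_Tu_0-\bar p\|_{{\bf L}^\infty(\R^2)}\le\lambda+C\left(\frac\delta T\right)^{\alpha}.
\end{equation}
\end{theorem}

With $\lambda=0$, this says that data close to an affine function produce solutions whose gradient is uniformly close to a constant. In particular, the gradient of a solution with bounded data decays at an algebraic rate. Hence $S_tu_0+tH(0)$ converges to a constant when $u_0$ is periodic, and every bounded Lipschitz solution defined for all $t<0$ is constant.

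For $m,M,R,T>0$ set $\square_R=(-R,R)^2$ and, as in \cite{BDN},
\[
\mathcal U_{[m,M]}=\big\{u_0: |u_0(0)|\le m,\ {\rm Lip}[u_0]\le M\big\}.
\]
Let $S_{T,R}(\mathcal U_{[m,M]})$ be the set of restrictions to $\square_R$ of the functions in $S_T(\mathcal U_{[m,M]})$. Our main result is the following.

\begin{theorem}\label{T2}
Assume {\bf (H2)}. The sets $S_{T,R}(\mathcal U_{[m,M]})$ are all precompact in ${\bf W}^{1,1}(\square_R)$ if and only if {\bf (H1)} holds. In that case there exist $\beta=\beta(H,M)>0$ and $C=C(H,m,M,R,T)$ such that
\begin{equation}\label{mod}
\|Dv(\cdot+h)-Dv\|_{{\bf L}^1(\square_R)}\le C\,\big|\log|h|\big|^{-\beta}
\end{equation}
for all $v\in S_T(\mathcal U_{[m,M]})$ and $0<|h|\le1/2$, and
\begin{equation}\label{ent}
\mathcal H_\ve\Big(S_{T,R}(\mathcal U_{[m,M]})\,\Big|\,{\bf W}^{1,1}(\square_R)\Big)\le\exp\big(C\ve^{-1/\beta}\big),\qquad 0<\ve<1 .
\end{equation}
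\end{theorem}

The estimates \eqref{grad}--\eqref{ent} also hold for a generic $H\in\mathcal C^\infty(\R^2)$; see Remark \ref{generic}. In one dimension the analogue of {\bf (H2)} follows from {\bf (H1)}. In the plane it does not, and Tartar's condition alone is not enough.

\begin{theorem}\label{T3}
The coercive polynomial $H(p)=(|p|^2-2p_1)^2(|p|^2-2p_2)^2$ satisfies {\bf (H1)}, but \eqref{HJ} has a nonzero stationary solution with compact support. For $M\ge2$ and all $m,R,T>0$, the set $S_{T,R}(\mathcal U_{[m,M]})$ is not precompact in ${\bf W}^{1,1}(\square_R)$. Its $\ve$-entropy in ${\bf L}^\infty(\square_R)$ has order $\ve^{-2}$, the same as that of the initial data.
\end{theorem}

We do not claim that \eqref{ent} is sharp. Whether it can be replaced by a power of $1/\ve$, and what happens when $d\ge3$, are left open.

The proof of Theorem \ref{T1} starts by comparing $u(t,x+z)-u(t,x)$ with a function of $z$ that is concave in the radial direction, a device due to Ishii and Lions \cite{IL}. For a first order equation this gives no contradiction at a maximum point. We show instead that the maximum cannot stay almost constant for a long time. If it did at a saddle point of $H$, the set where it is almost attained would spread along a long straight segment. Near that segment the solution would be nearly one-dimensional, which would force $H$ to be nearly affine on a segment. This last step is in the spirit of the length estimate of \cite{Ma}. All constants have to be tracked polynomially, because the gradient may drift slowly across arbitrarily many scales. For an analogous flatness estimate for planar elliptic equations, obtained by other methods, see \cite{LT}.

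Section 2 collects preliminaries. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5, respectively.

\section{Notation and preliminaries}
We write $w^\perp$ for the rotation of $w\in\R^2$ by a right angle and $A[w]=\langle Aw,w\rangle$. In Sections 2--4 we fix $M\ge1$ and, unless stated otherwise, assume {\bf (H1)-(H2)}. The letters $C,c$ denote positive constants depending on $H$ and $M$. We multiply $H$ by a smooth cutoff equal to $1$ on $B(0,4M+2)$. This does not affect solutions with Lipschitz constant $M$, and it makes all derivatives of $H$ bounded.

\subsection{Viscosity solutions}
A \emph{solution for $K$} is a Lipschitz viscosity solution of $f_t+K(Df)=0$, where $D=D_x$ and $K$ is smooth with $|DK|\le V$. We use the following standard facts \cite{CL,CEL}. If $f,g$ are solutions for $K$ and $s<t$, then
\begin{equation}\label{cone}
\sup_{B(x,r)}(f-g)(t,\cdot)\le\sup_{B(x,r+V(t-s))}(f-g)(s,\cdot).
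\end{equation}
The function $W(t,x,z)=f(t,x+z)-g(t,x)$ is a viscosity subsolution of
\begin{equation}\label{dbl}
W_t+K(D_zW)-K(D_zW-D_xW)=0 .
\end{equation}
The function $-f$ is a solution for $-K(-\,\cdot)$. Finally, set
\[
K_P(\xi)=K(P+\xi)-K(P)-DK(P)\cdot\xi .
\]
Then, for any $(t_0,y_0)$, the function
\begin{equation}\label{frame}
f\big(t_0+t,\,y_0+x+tDK(P)\big)-f(t_0,y_0)-P\cdot x-t\big(P\cdot DK(P)-K(P)\big)
\end{equation}
is a solution for $K_P$ that vanishes at the origin.

We shall apply the comparison principle in the following backward form.

\begin{lemma}\label{back}
Let $G:\R^n\to\R$ be $V$-Lipschitz and let $W$ be a continuous subsolution of $W_t+G(DW)=0$ on $[t_0,t_1]\times\R^n$. Given an open set $\Omega\subset\R^n$ and $\Phi\in\mathcal C^1$, put
\[
E=\big\{(t,X)\in[t_0,t_1]\times\overline\Omega:\ W\ge\Phi\big\}.
\]
Assume that $E$ does not meet $[t_0,t_1]\times\partial\Omega$ and that $\Phi_t+G(D\Phi)>0$ on $E$. If $(t,X)\in E$ and $t_0\le s\le t$, then $(s,X')\in E$ for some $X'$ with $|X'-X|\le V(t-s)$.
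\end{lemma}

\begin{proof}
For $\eta>0$ put $\varrho(r,Y)=\sqrt{|Y-X|^2+\eta^2}-V(t-r)$ and consider the compact set $\mathcal R=\{s\le r\le t,\ Y\in\overline\Omega,\ \varrho\le2\eta\}$. Take a smooth nondecreasing $\chi$ that vanishes on $(-\infty,\eta]$ and satisfies $\chi(2\eta)>\max_{\mathcal R}(W-\Phi)$. The set of points of $\mathcal R$ where $W\ge\Phi+\chi(\varrho)$ contains $(t,X)$, lies in $E$, and avoids the lateral boundary of $\mathcal R$. If its earliest time were larger than $s$, the subsolution inequality at such a first contact point would give
\[
0\ge\Phi_t+V\chi'+G(D\Phi+\chi'D\varrho)\ge\Phi_t+G(D\Phi)>0 .
\]
Hence its earliest time is $s$. Now let $\eta\to0$.
\end{proof}

\subsection{Quantitative form of the assumptions}
Analyticity and {\bf (H1)-(H2)} enter only through the next lemma.

\begin{lemma}\label{Hlem}
There exist $k\ge2$, $c>0$ and a nonempty finite set $\mathcal B\subset\R^2$ such that:
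\begin{itemize}
\item[(a)] $\max_{|s|\le r}|H_P(se)|\ge cr^k$ for all $|P|\le4M+1$, $|e|=1$ and $0<r\le1$;
\item[(b)] for every $|P|\le4M$ there is a function $J$ on $B(P,c)$, with $\|J\|_{\mathcal C^2}\le1/c$, such that on this ball
\[
|\det D^2H|\ge c|J|^k,\qquad |J|+\big|D^2H[DJ^\perp]\big|\ge c\,{\rm dist}(\cdot,\mathcal B)^k .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) By {\bf (H1)} and analyticity, for each $(P,e)$ some derivative $\partial_e^jH(P)$ with $j\ge2$ is nonzero. By compactness, $\sum_{j=2}^k|\partial_e^jH(P)|\ge c$ for some $k$. Taylor's formula and the equivalence of norms on polynomials of degree at most $k$ give the claim for small $r$, hence for $r\le1$.

(b) By {\bf (H2)} and the constant rank theorem, $\det D^2H\not\equiv0$. Near a point $p_*$, let $J$ be the product of the distinct irreducible factors of the germ of $\det D^2H$, with $J=1$ if this germ is a unit. Then $\det D^2H$ divides a power of $J$, which gives the first inequality. Moreover, $J$ and $DJ$ have no common zero near $p_*$ other than $p_*$.

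We claim that the same is true of $J$ and $D^2H[DJ^\perp]$. Otherwise, by the curve selection lemma, both vanish on an analytic arc, whose tangent $\tau$ is parallel to $DJ^\perp$ away from $p_*$. A singular symmetric $2\times2$ matrix $A$ with $A[\tau]=0$ satisfies $A\tau=0$. So $DH$ is constant on the arc, against {\bf (H2)}.

The {\L}ojasiewicz inequality \cite{BM} now gives $|J|+|D^2H[DJ^\perp]|\ge c|p-p_*|^k$ near $p_*$. Cover $\overline{B}(0,4M)$ by finitely many such neighborhoods and let $\mathcal B$ be the set of their centers.
\end{proof}

\begin{remark}\label{generic}
Lemma \ref{Hlem}, and therefore \eqref{grad}--\eqref{ent}, hold for a residual set of $H\in\mathcal C^\infty(\R^2)$. Indeed, by Thom's transversality theorem the four equations $\partial_e^jH(P)=0$, $2\le j\le5$, generically have no solution $(P,e)\in\R^2\times\mathbb S^1$. This gives (a). Generically the Lagrangian map $DH$ has only folds and cusps \cite{AGV}. Then $J=\det D^2H$ has a regular zero curve, on which $D^2H[DJ^\perp]$ vanishes only at the cusps, and to second order. This gives (b).
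\end{remark}

\section{A gradient bound for $S_T$}
\subsection{Contact pairs}
The following notion describes a maximum that stays almost constant for a long time.

\begin{definition}
Let $\Lambda\ge2$ and $0<\kappa<1$. Let $K$ satisfy $K(0)=0$, $DK(0)=0$ and $|D^jK|\le\Lambda$ for $j=1,2,3$. A \emph{$(\Lambda,\kappa)$-pair for $K$} consists of two solutions $f,g$ for $K$ on $[-1/\kappa,0]\times\R^2$, which are $\Lambda$-Lipschitz in $x$, vanish at $(0,0)$, and satisfy
\begin{equation}\label{pair}
f(t,x+z)-g(t,x)\le\kappa+\psi(z),\qquad \psi(z)=-\Lambda^{-1}(z\cdot w)^2+\Lambda(z\cdot w^\perp)^2,
\end{equation}
for some unit vector $w$, all $(t,x)$ and all $|z|\le1/\Lambda$. We call $(t,x)$ an \emph{$\ve$-contact point} if $t\ge-1/(2\kappa)$ and $g(t,x)-f(t,x)\le\ve$.
\end{definition}

The core of the paper is the next statement.

\begin{proposition}\label{main}
Let $|P|\le4M$ and ${\rm dist}(P,\mathcal B)\ge1/\Lambda$. If there is a $(\Lambda,\kappa)$-pair for $H_P$, then $\kappa\ge\Lambda^{-C}$.
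\end{proposition}

\noindent{\bf Convention.} In Subsections 3.1--3.3, both $A\lesssim B$ and $A=O(B)$ mean $|A|\le\Lambda^CB$, and $A\gtrsim B$ means $A\ge\Lambda^{-C}B$. A positive quantity is \emph{small} if it is at most $\Lambda^{-C_0}$ for a sufficiently large $C_0=C_0(H,M)$. Thus a fixed positive power of a small quantity absorbs any of the implied constants.

\medskip
The direction $w$ can be perturbed. Indeed,
\begin{equation}\label{wprime}
\psi(w')\le-\frac1{2\Lambda}\qquad\text{if }|w'|=1,\quad|w'-w|\le\frac1{4\Lambda}.
\end{equation}
Pairs will be produced as follows.

\begin{lemma}\label{extract}
Let $f,g$ be solutions for $K$ on a time interval of length $3/\kappa^2$, where $0<\kappa<1$. Let $\phi$ be defined on $Z\subset\R^2$, and assume that
\[
m(t)=\sup_{x\in\R^2,\,z\in Z}\big\{f(t,x+z)-g(t,x)-\phi(z)\big\}
\]
takes values in $[0,1]$. Then there is a point $(t_0,x_0,z_0)$ at which the expression in braces is at least $m(t_0)-\kappa/2$, and which has the following property. If $\xi_0=D\phi(z_0)$ exists, there are solutions $\tilde f,\tilde g$ for $K_{\xi_0}$ on $[-1/\kappa,0]\times\R^2$, of the form \eqref{frame}, such that
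\[
\tilde f(t,x+z)-\tilde g(t,x)\le\kappa+\phi(z_0+z)-\phi(z_0)-\xi_0\cdot z\qquad\text{whenever }z_0+z\in Z .
\]
\end{lemma}

\begin{proof}
By \eqref{cone}, $m$ is nonincreasing. So it varies by at most $\kappa/2$ on some interval $[t_0-1/\kappa,t_0]$. Choose $(x_0,z_0)$ within $\kappa/2$ of the supremum at time $t_0$. Apply \eqref{frame} with $P=\xi_0$ to $f$ at $(t_0,x_0+z_0)$ and to $g$ at $(t_0,x_0)$.
\end{proof}

Contact points persist backward in time.

\begin{lemma}\label{ray}
Let $f,g$ be a $(\Lambda,\kappa)$-pair and let $\ve\ge\kappa$ be small. If $(t_0,x_0)$ is an $\ve$-contact point, then
\[
f(t,x_0),\ g(t,x_0)=f(t_0,x_0)+O(\ve^{1/4})\qquad\text{for }t_0-\ve^{-1/8}\le t\le t_0 .
\]
\end{lemma}

\begin{proof}
Translate $(t_0,x_0)$ to the origin and put $\tau=\ve^{-1/8}$. We apply Lemma \ref{back} to \eqref{dbl} on $[-\tau,0]$, with $\Omega=\{|z|<1/\Lambda\}$ and
\[
\Phi=2\Lambda|z|^2+\mu^2|x|^2-\ve+\ve t/\tau,\qquad 0<\mu<1 .
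\]
The origin belongs to $E$. On $E$, \eqref{pair} gives $\Lambda|z|^2+\mu^2|x|^2\le3\ve$, and therefore
\[
K(D_z\Phi)-K(D_z\Phi-D_x\Phi)=O\big(|D_x\Phi|\,(|D_z\Phi|+|D_x\Phi|)\big)=O(\mu\ve).
\]
This is smaller in absolute value than $\Phi_t=\ve/\tau$ if $\mu=\Lambda^{-C}/\tau$. So at each time there is $(x,z)$ with $|x|+|z|\lesssim\tau\sqrt\ve=\ve^{3/8}$ and $W\ge-2\ve$. By the Lipschitz bounds and \eqref{pair}, $f(t,0)-g(t,0)=O(\ve^{3/8})$.

Next, consider
\[
F(t)=\max_{|x|\le1/\Lambda}\big\{f(t,x)-2\Lambda|x|^2\big\},\qquad G(t)=\min_{|x|\le1/\Lambda}\big\{g(t,x)+2\Lambda|x|^2\big\}.
\]
By \eqref{pair}, $f(t,x)\le f(t,0)+O(\ve^{3/8})+\Lambda|x|^2$. So a maximizer satisfies $|x|^2\lesssim\ve^{3/8}$, and $F(t)=f(t,0)+O(\ve^{3/8})$. At a time where the Lipschitz function $F$ is differentiable, the subsolution inequality gives $F'\le-K(4\Lambda x)=O(\ve^{3/8})$. In the same way, $G(t)=g(t,0)+O(\ve^{3/8})$ and $G'\ge-O(\ve^{3/8})$. Since $F-G=O(\ve^{3/8})$, both functions vary by $O(\tau\ve^{3/8})=O(\ve^{1/4})$.
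\end{proof}

A persistent concave profile forces $K$ to take small values.

\begin{lemma}\label{slope}
Let $\ba,\bb\in\R^2$ be linearly independent, $\theta\ne0$ and $\tau>0$. Let $f,g$ be solutions for $K$ with $f(0,0)\ge-\theta^2$, $g(0,0)\le\theta^2$ and
\[
\max\{f,-g\}(t,s\ba+\sigma\bb)\le\theta^2-s^2+\sigma^2\qquad\text{for }-\tau\le t\le0,\quad s^2+\sigma^2\le16\theta^2 .
\]
Then there are $\xi^\pm$ with $\xi^\pm\cdot\ba=\theta$, $|\xi^\pm\cdot\bb|\le16|\theta|$ and
\[
K(\xi^+)\le4\theta^2/\tau,\qquad K(\xi^-)\ge-4\theta^2/\tau .
\]
\end{lemma}

\begin{proof}
Take $\Omega=\{s^2+\sigma^2<16\theta^2\}$ and $\Phi=\theta s+2\sigma^2-\theta^2-4\theta^2t/\tau$. The set $E=\{f\ge\Phi\}$ contains the origin, and on it
\[
s^2+\theta s+\sigma^2\le2\theta^2+4\theta^2t/\tau .
\]
Hence $E$ meets neither the lateral boundary nor $\{t=-\tau\}$. By Lemma \ref{back}, $\Phi_t+K(D\Phi)\le0$ at some point of $E$. Let $\xi^+=D\Phi$ at that point. For $\xi^-$, argue with $-g$ and $-\theta$.
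\end{proof}

\subsection{Slopes with invertible Hessian}
\begin{proposition}\label{nondeg}
Let $|P|\le4M+1$ and $|\det D^2H(P)|\ge1/\Lambda$. If there is a $(\Lambda,\kappa)$-pair for $H_P$, then $\kappa\ge\Lambda^{-C}$.
\end{proposition}

Throughout this subsection we suppose that $\kappa$ is small, and we look for a contradiction. Put $Q=D^2H(P)$.

Assume first that $Q$ is definite. By Lemma \ref{ray} and \eqref{pair},
\[
\max\{f,-g\}(t,z)\le O(\kappa^{1/4})+\psi(z)\qquad\text{for }-\kappa^{-1/8}\le t\le0,\quad|z|\le1/\Lambda .
\]
Apply Lemma \ref{slope} with $\ba=\Lambda^{1/2}w$, $\bb=\Lambda^{-1/2}w^\perp$, $\theta=\kappa^{1/10}$ and $\tau=\kappa^{-1/8}$. Since $\theta\lesssim|\xi^\pm|\lesssim\theta$, the numbers $H_P(\xi^\pm)$ have the same sign and have size $\gtrsim\theta^2$. This contradicts the lemma.

Now let $Q$ be indefinite. Choose $w'$ as in \eqref{wprime} such that $n_2=(w')^\perp$ satisfies $|Q[n_2]|\gtrsim1$. This is possible because $Q$ has norm $\gtrsim1$ and $w'$ ranges over an arc of length $\gtrsim1$. Let $n_1$ be a unit vector with $\langle Qn_1,n_2\rangle=0$. Then $|\det(n_1,n_2)|\gtrsim1$ and $-Q[n_1]Q[n_2]\gtrsim1$.

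Use $n_1\cdot x$ and $n_2\cdot x$ as coordinates, so that the first axis is $\R w'$. If $Q[n_2]<0$, replace $(f,g)$ by $(-g,-f)$. Then rescale the two coordinates, the time and the values of $f,g$ by factors between $\Lambda^{-C}$ and $\Lambda^C$. After replacing $\Lambda$ by a power of it and $\kappa$ by $\Lambda^C\kappa$, we obtain a $(\Lambda,\kappa)$-pair for a Hamiltonian $K$ with
\begin{gather}
K(\xi)=\tfrac12(\xi_2^2-\xi_1^2)+K^*(\xi),\qquad K^*(0)=0,\quad|DK^*(\xi)|\lesssim|\xi|^2,\label{NF1}\\
f(t,x+z)-g(t,x)\le\kappa-z_1^2+\Lambda z_2^2\qquad\text{for }|z|\le2 .\label{NF2}
\end{gather}
We work in these variables for the rest of the subsection.

\begin{lemma}\label{push}
Let $1\ge\ell\gtrsim1$ and let $1/\tau$ be small. Let $F$ be a solution for a Hamiltonian of the form \eqref{NF1}, with $F(0,0)\ge-\tau^{-2}$ and $F\le\tau^{-2}$ on $[-\tau,0]\times[-2\ell,2\ell]^2$. Then for every $|b|\le\ell$ there is $x\in[-2\ell,2\ell]^2$ with
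\[
x_2=b+O(\tau^{-1/10}),\qquad|x_1|\le|b|+O(\tau^{-1/10}),\qquad F(-\tau,x)\ge-2/\tau .
\]
\end{lemma}

\begin{proof}
The function $\hat F(s,x)=\tau F(\tau s,x)$, $-1\le s\le0$, is a solution for
\[
\hat K(\xi)=\tfrac12(\xi_2^2-\xi_1^2)+O(|\xi|^3/\tau).
\]
Put $\rho=\tau^{-1/5}$, $y=x_2+bs$, $\Omega=(-2\ell,2\ell)^2$ and
\[
\Phi=\frac{y^2}\rho-by+\frac{b^2s}2+\frac{x_1^2}{2(\rho-s)}+\rho(s-1).
\]
Since $|D\Phi|\lesssim1/\rho$, a direct computation gives
\[
\Phi_s+\hat K(D\Phi)=\rho+2y^2/\rho^2+O(\rho^2)>0 .
\]
The set $E=\{\hat F\ge\Phi\}$ contains the origin. On it $\Phi\le1/\tau$, whence
\[
\frac{y^2}{2\rho}+\frac{x_1^2}{2(1+\rho)}\le\frac{b^2}2+4\rho .
\]
Thus $y=O(\sqrt\rho)$ and $|x_1|\le|b|+O(\sqrt\rho)$ on $E$, and $E$ avoids the lateral boundary. Lemma \ref{back} provides a point of $E$ with $s=-1$. There $\hat F\ge\Phi\ge-2$.
\end{proof}

The next lemma says that nearby contact points are aligned in one of the directions $(1,\pm1)$.

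\begin{lemma}\label{null}
There exist $\ell\gtrsim1$ and an absolute constant $c_0\in(0,1)$ such that the following holds for small $\ve\ge\kappa$. If $(t,x)$ and $(t,x')$ are $\ve$-contact points with $|x-x'|\le\ell$, then
\[
|x_1-x_1'|-|x_2-x_2'|=O(\ve^{c_0}).
\]
\end{lemma}

\begin{proof}
Translate $(t,x)$ to the origin and subtract $f(0,0)$ from $f$ and $g$. Put $\tau=\ve^{-1/8}$. By Lemma \ref{ray}, for $-\tau\le t\le0$,
\begin{equation}\label{static}
|f(t,0)|+|g(t,0)|+|f(t,x')-g(t,x')|\lesssim\ve^{1/4}.
\end{equation}
Together with \eqref{NF2} this gives $f(t,x)\le O(\ve^{1/4})-x_1^2+\Lambda x_2^2$ for $|x|\le2$. Choose $\ell\gtrsim1$ such that $64\Lambda\ell^2\le1/2$ and $K(0,\xi_2)\ge\xi_2^2/4$ for $|\xi_2|\le33\Lambda\ell$.

\step{1} We claim that, with $\eta=\tau^{-1/3}=\ve^{1/24}$,
\begin{equation}\label{flat}
f\le2\eta\qquad\text{on }[-\tau/2,0]\times[-4\ell,4\ell]^2 .
\end{equation}
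Fix $t_1\in[-\tau/2,0]$. On $[t_1-\tau/2,t_1]$ take $\Omega=(-1,1)\times(0,8\ell)$ and
\[
\Phi=\eta+\eta x_2+4\Lambda(x_2-4\ell)_+^2+\eta^2(t_1-t)/8 .
\]
Then $\Phi_t+K(D\Phi)\ge\eta^2/8$. We have $f<\Phi$ on the lateral boundary. We also have $f<\Phi$ at time $t_1-\tau/2$, where $\Phi\ge\eta^2\tau/16>1$. By Lemma \ref{back}, $f<\Phi$ at time $t_1$. This proves \eqref{flat} for $x_2\ge0$, and the case $x_2\le0$ is symmetric.

\step{2} Put $\tau_1=\ve^{-1/50}$, so that $2\eta\le\tau_1^{-2}$. Given $t\in[-\tau/2,-\tau_1]$ and $|b|\le2\ell$, apply Lemma \ref{push} to $f$ on $[t,t+\tau_1]$, with $2\ell$ in place of $\ell$. We get a point $X=X(t,b)$ with
\[
X_2=b+O(\tau_1^{-1/10}),\qquad|X_1|\le|b|+O(\tau_1^{-1/10}),\qquad f(t,X)\ge-2/\tau_1 .
\]
By \eqref{NF2}, for every $y\in[-2\ell,2\ell]^2$,
\begin{equation}\label{low}
g(t,y)\ge\big(y_1-X_1(t,b)\big)^2-O\big(\tau_1^{-1/5}+(y_2-b)^2\big).
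\end{equation}
Taking $b=y_2$ shows that $-g\le O(\tau_1^{-1/5})$ on $[-\tau/2,-\tau_1]\times[-2\ell,2\ell]^2$.

\step{3} Put $\tau_2=\tau_1^{1/11}$, $t_*=-\tau_1-\tau_2$ and $\gamma=\tau_2^{-1/10}=\ve^{c_0}$. After exchanging the coordinates, the Hamiltonian of $-g$ has the form \eqref{NF1}. By Step 2, Lemma \ref{push} applies to $-g$ on $[t_*,-\tau_1]$. It gives points $y^\pm\in[-2\ell,2\ell]^2$ with
\[
y_1^\pm=\pm|x_2'|+O(\gamma),\qquad|y_2^\pm|\le|x_2'|+O(\gamma),\qquad g(t_*,y^\pm)\le\gamma^2 .
\]
Call $y\in[-2\ell,2\ell]^2$ \emph{low} if $g(t_*,y)\le\gamma^2$. The points $y^\pm$ are low, and so is $x'$ by \eqref{static} and \eqref{flat}. From \eqref{low} we read off two facts.
\begin{itemize}
\item[(i)] A low point satisfies $|y_1|\le|y_2|+O(\gamma)$.
\item[(ii)] If the second coordinates of two low points differ by $O(\gamma)$, then so do the first coordinates.
\end{itemize}
By (i), each of $y_2^+,y_2^-$ equals $x_2'+O(\gamma)$ or $-x_2'+O(\gamma)$. If the first alternative holds for one of them, (ii) gives $|x_1'|=|x_2'|+O(\gamma)$. If the second holds for both, (ii) gives $y_1^+-y_1^-=O(\gamma)$. Then $x_2'=O(\gamma)$, and $x_1'=O(\gamma)$ by (i).
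\end{proof}

\begin{proof}[End of the proof of Proposition \ref{nondeg}]
Put $\delta=\kappa^{1/2}$, $\ve=\delta^{1/2}$ and $\gamma=\ve^{c_0}$.

\step{1} We first construct contact points whose first coordinate moves with a prescribed speed. For $|\nu|\le\delta$, consider \eqref{dbl} on $[-\delta^{-3/2},0]$, with $\Omega=\{|z|<2\}$ and
\[
\Phi=\nu z_1+2\Lambda z_2^2+(x_1+\nu t)^2-\delta^2+\delta^{7/2}t .
\]
The set $E^\nu=\{W\ge\Phi\}$ contains the origin. On it, \eqref{NF2} gives
\[
z_1^2+\nu z_1+\Lambda z_2^2+(x_1+\nu t)^2\le3\delta^2,\qquad\text{so that}\qquad|z|+|x_1+\nu t|\lesssim\delta .
\]
Write $D_z\Phi=\xi=(\nu,4\Lambda z_2)$ and $D_x\Phi=\zeta e_1$, where $\zeta=2(x_1+\nu t)$. By \eqref{NF1}, on $E^\nu$,
\[
\Phi_t+K(\xi)-K(\xi-\zeta e_1)=\delta^{7/2}+\tfrac12\zeta^2+O(|\zeta|\delta^2)\ge\delta^{7/2}-O(\delta^4)>0 .
\]
So Lemma \ref{back} applies to $E^\nu$, with some speed $V\lesssim1$. If $(t,x,z)\in E^\nu$, then $W\ge-O(\delta^2)$ and $z=O(\delta)$. Hence $(t,x)$ is an $\ve$-contact point.

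\step{2} Next we line up these points. Set
\[
h=\gamma^{1/4},\qquad N=\lceil\gamma^{-3/8}\rceil,\qquad L=Nh,\qquad t_1=-L/\delta,\qquad\nu_i=i\delta/N\quad(|i|\le N).
\]
Note that $|t_1|\le\delta^{-3/2}$. Go from time $0$ to time $t_1$ in steps of length at most $h/V$. Starting from the origin and applying Lemma \ref{back} to $E^{\nu_i}$ at each step, we obtain $\ve$-contact points $(t,x^i(t))$. They move by at most $h$ per step and satisfy $x^i_1(t)=-\nu_it+O(\delta)$.

We claim that $|x^{i+1}(t)-x^i(t)|\le3h$ at every step. If this holds at one step, then at the next one the distance is at most $5h\le\ell$, and the first coordinates differ by at most $h+O(\delta)$. By Lemma \ref{null} the second coordinates differ by at most $h+O(\gamma)$. The claim follows by induction.

Write $x^i=x^i(t_1)$. Then $x^i_1=ih+O(\delta)$, and Lemma \ref{null} gives
\[
x^{i+1}-x^i=h(1,\varsigma_i)+O(\gamma),\qquad\varsigma_i=\pm1 .
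\]
The same lemma, applied to $x^i$ and $x^{i+2}$, shows that all $\varsigma_i$ have a common value $\varsigma$. With $e=(1,\varsigma)$ we obtain
\[
x^i=x^0+ihe+O(N\gamma)=x^0+ihe+O(h).
\]

\step{3} If $|i-j|=1$, then \eqref{NF2} gives
\[
f(t_1,x^j)\le g(t_1,x^i)+O(h^2)\le f(t_1,x^i)+O(h^2).
\]
Hence $f(t_1,x^i)-f(t_1,x^0)=O(Nh^2)=O(\gamma^{1/8})$ for all $i$. Translate $(t_1,x^0)$ to the origin and subtract the value of $f$ there from $f$ and $g$. Lemma \ref{ray} at each $x^i$ and the Lipschitz bounds show that
\[
f(t,\sigma e),\ g(t,\sigma e)=O(\gamma^{1/8})\qquad\text{for }|\sigma|\le L,\quad-\ve^{-1/8}\le t\le0 .
\]
Using \eqref{NF2} once more, for the same $\sigma,t$ and for $|s|\le1$,
\[
\max\{f,-g\}(t,se_1+\sigma e)\le O(\gamma^{1/8})-s^2 .
\]
For $\gamma^{1/20}\le|\theta|\le1/4$, apply Lemma \ref{slope} with $\ba=e_1$, $\bb=Le$ and $\tau=\ve^{-1/8}$. Both $\xi^\pm$ equal $\theta(1,-\varsigma)+O(1/L)$, and therefore $K(\theta,-\varsigma\theta)=O(\gamma^{1/8})$. For $|\theta|\le\gamma^{1/20}$ we have $K(\theta,-\varsigma\theta)=O(\gamma^{1/10})$ trivially.

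In the original variables, $H_P=O(\gamma^{1/10})$ on a segment centered at $0$ of length $\gtrsim1$. Since $\gamma$ is small, this contradicts Lemma \ref{Hlem}(a).
\end{proof}

\subsection{Degenerate slopes}
\begin{proof}[Proof of Proposition \ref{main}]
Let $J$ be given by Lemma \ref{Hlem}(b). Put $\eta=\Lambda^{-C_1}$, where $C_1$ is large compared with the exponents of the implied constants below, none of which depends on $C_1$. We must show that $\kappa\ge\eta^C$, so we may assume that $\kappa$ is below any fixed power of $\eta$. If $|J(P)|\ge\eta^2$, Proposition \ref{nondeg} applies with $\Lambda$ replaced by a power of $1/\eta$. Assume then that $|J(P)|<\eta^2$. By Lemma \ref{Hlem}(b),
\begin{equation}\label{tang}
|DJ(P)|\gtrsim1,\qquad\big|D^2H(P)[n^\perp]\big|\gtrsim1,\qquad\text{where }n=\frac{DJ(P)}{|DJ(P)|}.
\end{equation}

\step{1} We change the test function. Choose $w'$ as in \eqref{wprime} with $|w'\cdot n^\perp|\gtrsim1$. There are multiples $\ba$ of $w'$ and $\bb$ of $n$, with lengths between $\Lambda^{-C}$ and $\Lambda^C$, such that $\psi(s\ba+\sigma\bb)\le-2s^2+\sigma^2$. On $Z=\{|z|\le1/\Lambda\}$ define
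\[
\phi(s\ba+\sigma\bb)=-s^2+\eta^{1/2}\sigma^2+2(|\sigma|-\eta)_+^2 .
\]
Then $\psi-\phi\le6\eta^2-s^2-\sigma^2/2$. The function $m$ of Lemma \ref{extract} is nonincreasing, with $m(0)\ge0$ and $m\le\kappa+6\eta^2$. Apply that lemma with $\kappa'=2\sqrt\kappa$ in place of $\kappa$. The resulting point $z_0=s_0\ba+\sigma_0\bb$ satisfies $s_0^2+\sigma_0^2/2\le7\eta^2$, so $\xi_0=D\phi(z_0)=O(\eta)$. Moreover,
\[
\phi(z_0+z)-\phi(z_0)-\xi_0\cdot z\le-s^2+3\sigma^2,\qquad z=s\ba+\sigma\bb .
\]
Hence $\tilde f,\tilde g$ form a $(\Lambda^C,\kappa')$-pair for $H_{P'}$, where $P'=P+\xi_0$.

\step{2} Suppose that $|\sigma_0|\ge\eta/2$. Then $|\xi_0\cdot\bb|\ge\eta^{3/2}$, and by \eqref{tang}
\[
|J(P')|\ge|DJ(P)|\,|\xi_0\cdot n|-O(\eta^2)\gtrsim\eta^{3/2}.
\]
So $|\det D^2H(P')|\ge\eta^C$, and Proposition \ref{nondeg} gives $\kappa'\ge\eta^C$.

\step{3} Suppose that $|\sigma_0|<\eta/2$. For $|s|,|\sigma|\le\eta/2$ the Taylor remainder of $\phi$ then equals $-s^2+\eta^{1/2}\sigma^2$. By Lemma \ref{ray}, the hypotheses of Lemma \ref{slope} hold for $\tilde f,\tilde g$ with the vectors $\ba$ and $\eta^{-1/4}\bb$, with $\theta=\eta^2$ and with $\tau=(\kappa')^{-1/8}$. Let $\zeta$ be the multiple of $n^\perp$ with $\zeta\cdot\ba=1$. Then $\xi^\pm=\theta\big(\zeta+O(\eta^{1/4})\big)$, and
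\[
H_{P'}(\xi^\pm)=\theta^2\Big(\tfrac12D^2H(P)[\zeta]+O(\eta^{1/4})\Big).
\]
By \eqref{tang} these two numbers have the same sign and have size $\gtrsim\theta^2$. This contradicts Lemma \ref{slope}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let $u(t,\cdot)=S_tu_0$ and
\[
q_\lambda(t)=\sup_{x,z\in\R^2}\big\{u(t,x+z)-u(t,x)-\bar p\cdot z-\lambda|z|\big\}.
\]
By \eqref{cone}, $q_\lambda$ is nonincreasing in $t$.

\step{1} We claim that there is $C_*\ge1$ such that, if $0<a\le1/2$, $\lambda\ge0$ and $\lambda+a\le2M+1$, then
\begin{equation}\label{half}
q_\lambda(0)\le1\quad\Longrightarrow\quad q_{\lambda+a}(a^{-C_*})\le1/2 .
\end{equation}
Since $\mathcal B$ is finite, there is an interval $[\lambda',\lambda'+b]\subset[\lambda+a/2,\lambda+a]$, with $b=ca$, such that the annulus $\{\lambda'\le|p-\bar p|\le\lambda'+b\}$ is at distance at least $b$ from $\mathcal B$. On $Z=\{|z|\le4/a\}$ put
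\[
\phi(z)=\bar p\cdot z+(\lambda'+b)|z|-\frac{ab}8|z|^2 .
\]
For $z\ne0$ the gradient $D\phi(z)$ lies in the annulus, and
\[
(\lambda+a/2)|z|\le\phi(z)-\bar p\cdot z\le(\lambda+a)|z| .
\]
Suppose that $q_\lambda(0)\le1$ and $q_{\lambda+a}(3/\kappa^2)>1/2$ for some $\kappa\le1/2$. Only $|z|\le1/a$ can contribute to the second inequality. Hence the function $m$ of Lemma \ref{extract}, with $f=g=u$, takes values in $[1/2,1]$ on $[0,3/\kappa^2]$. Since
\[
u(t,x+z)-u(t,x)-\phi(z)\le\min\{2M|z|,\ 1-a|z|/2\},
\]
the point given by that lemma satisfies $1/(8M)\le|z_0|\le2/a$.

The matrix $D^2\phi(z_0)$ has the eigenvalue $-ab/4$ in the direction $w=z_0/|z_0|$, and the second and third derivatives of $\phi$ are bounded by $C$ near $z_0$. By Taylor's formula, Lemma \ref{extract} yields a $(\Lambda,\kappa)$-pair for $H_P$, with $P=D\phi(z_0)$ and $\Lambda=a^{-C}$. Here $|P|\le4M$ and ${\rm dist}(P,\mathcal B)\ge b\ge1/\Lambda$. Proposition \ref{main} gives $\kappa\ge a^C$, and \eqref{half} follows.

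\step{2} Equation \eqref{HJ} and the Lipschitz constant are invariant under $u\mapsto\delta^{-1}u(\delta t,\delta x)$. So \eqref{half} shows that $q_\lambda(t)\le\delta$ implies $q_{\lambda+a}(t+\delta a^{-C_*})\le\delta/2$. Apply this successively with $2^{-j}\delta$ and $a_j=2^{-j/(2C_*)}a$, for $j\ge0$. The total time is at most $4\delta a^{-C_*}$, and $\sum_ja_j=C_2a$ for a constant $C_2$. Therefore
\[
q_{\lambda+C_2a}\big(4\delta a^{-C_*}\big)\le0\qquad\text{provided that }a\le\min\{1/2,1/C_2\}.
\]
The choice $a=(4\delta/T)^{1/C_*}$ gives \eqref{grad} with $\alpha=1/C_*$ when $\delta/T\le c$. When $\delta/T>c$, \eqref{grad} follows from $|Du-\bar p|\le2M$.\qed

\section{Metric entropy in ${\bf W}^{1,1}$ for $S_T$}
A Lipschitz function is close to affine at most points and most scales, as in Dorronsoro's theorem \cite{Do}. This applies to $u(T,\cdot)$, whereas Theorem \ref{T1} requires flatness at an earlier time. The next lemma transfers flatness backward, along characteristics that carry an almost extremal gradient.

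\begin{lemma}\label{rigid}
Let $u$ be a solution for $H$ with $|Du(0,\cdot)-\bar p|\le\rho$, where $|\bar p|\le M$ and $\rho\le2M$. Let $P=\bar p+\rho e$ with $|e|=1$, and put $L_P=P\cdot DH(P)-H(P)$. Then, for every $t>0$ and almost every $x$,
\[
\big|u(t,x)-u\big(0,x-tDH(P)\big)-tL_P\big|\le Ct\sqrt{(P-Du(t,x))\cdot e}\,.
\]
\end{lemma}

\begin{proof}
By \eqref{frame} we may consider a solution $f$ for $K=H_P$ with $|Df+\rho e|\le\rho$. Mollify its initial datum, call the result $f_0$, and solve $f_t+K(Df)=\nu\Delta f$ with this datum. The bound on $Df$ is preserved. Hence $\zeta=-e\cdot Df$ satisfies $|Df|^2\le2\rho\zeta$.

Put $\mathcal L=\partial_t+DK(Df)\cdot D-\nu\Delta$. Then $\mathcal L\zeta=0$. Since $|DK(\xi)|+|K(\xi)|\le C|\xi|$, for every $b>0$ we have
\begin{align*}
|\mathcal L(f-f_0)|&=\big|DK(Df)\cdot(Df-Df_0)-K(Df)+\nu\Delta f_0\big|\\
&\le C(b+\zeta/b)+\nu\|\Delta f_0\|_\infty .
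\end{align*}
The maximum principle gives $|f-f_0|\le Ct(b+\zeta/b)+\nu t\|\Delta f_0\|_\infty$. This inequality is linear in $\zeta$, so it passes to the weak limit as the viscosity and then the mollification are removed. Finally, minimize over rational $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose first that {\bf (H1)} fails, say $H(p+se)=H(p)+sb$ for all $s$, with $|e|=1$. The functions
\[
p\cdot x-tH(p)+n^{-1}\sin\big(n(e\cdot x-bt)\big)
\]
are classical solutions. For $M\ge|p|+1$ their initial data lie in $\mathcal U_{[m,M]}$, and at time $T$ they have no subsequence converging in ${\bf W}^{1,1}(\square_R)$.

Now assume {\bf (H1)}. Let $u(t,\cdot)=S_tu_0$ with $u_0\in\mathcal U_{[m,M]}$, and let $V\ge1$ be a bound for $|DH|$. Constants may now depend on $m,R,T$ as well. Fix a sufficiently small $\theta>0$.

\step{1} We select a scale. For $0<r\le T$, let $\Gamma(x,r)$ be the closed convex hull of the essential range of $Du(T-r,\cdot)$ on $B(x,2Vr)$. Applying \eqref{cone} to $u$ and its translates gives
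\begin{equation}\label{nest}
\Gamma(x',r')\subset\Gamma(x,r)\qquad\text{if }|x'-x|\le V(r-r').
\end{equation}
Let $\omega(x,r)\in[0,2\pi M]$ be the integral over $\mathbb S^1$ of the support function of $\Gamma(x,r)$. It is nondecreasing in $r$ and lower semicontinuous in $x$.

Put $r_j=\theta^{3j}\min\{T,1\}$. Let $U$ be the product of $u(T,\cdot)-u(T,0)$ with a fixed cutoff equal to $1$ on $\square_{R+2}$, and let $U_j$ be the convolution of $U$ with the Gaussian of width $r_j$. The Fourier multipliers of $U\mapsto U_{j+1}-U_j$ are nonnegative and have sum at most $1$. So, by Plancherel's theorem, the nonnegative functions
\[
F_j=\omega(\cdot,r_j)-\omega(\cdot,r_{j+1})+|DU_{j+1}-DU_j|^2
\]
satisfy $\sum_j\int_{\square_{R+1}}F_j\le C$. Choose $j\le\theta^{-7}$ with $\int_{\square_{R+1}}F_j\le C\theta^7$, and put $r=\theta r_j$. Then $r\ge2\exp(-\theta^{-8})$.

Call $x\in\square_R$ \emph{good} if the average of $F_j$ over $B(x,5Vr)$ is at most $\theta^6$. The points of $\square_R$ that are not good form a set of measure at most $C\theta$. In Steps 2 and 3 we fix a good point $x$.

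\step{2} We show that $u(T,\cdot)$ is flat near $x$. We have $|U-U_{j+1}|\le C\theta^2r$ and $|D^2U_j|\le C\theta/r$. By Poincar\'e's inequality, the mean oscillation of $U_{j+1}-U_j$ on $B(x,5Vr)$ is at most $C\theta^3r$. This function is $C$-Lipschitz, so its oscillation there is at most $C\theta r$. Thus $u(T,\cdot)$ is within $C\theta r$ of an affine function on $B(x,5Vr)$. The slope $p$ of this function satisfies $|p|\le M+C\theta$, so we may assume $|p|\le M$.

\step{3} We transfer the flatness to time $T-r$. Put $\Gamma=\Gamma(x,10Vr)$ and take $x'\in B(x,4Vr)$. For $y\in B(x',\theta r/2)$, \eqref{nest} gives
\[
\Gamma(y,r_{j+1})\subset\Gamma(x',\theta r)\subset\Gamma\subset\Gamma(y,r_j).
\]
Averaging over $y$, we find $\omega(x,10Vr)-\omega(x',\theta r)\le C\theta^4$. The support functions of $\Gamma$ and $\Gamma(x',\theta r)$ are ordered and $M$-Lipschitz, so they differ by at most $C\theta^2$ in every direction.

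Fix $\bar p\in\Gamma$ and let $P=\bar p+\rho e$, $|e|=1$, be a point of $\Gamma$ farthest from $\bar p$. These choices do not depend on $x'$. By the above,
\[
\big(P-Du(T-\theta r,y)\big)\cdot e\le C\theta^2
\]
for all $y$ in a subset of $B(x',2V\theta r)$ of positive measure. The function $u(T-10Vr,y)-\bar p\cdot y$ is $\rho$-Lipschitz on $B(x,20V^2r)$. Extend it to $\R^2$ with the same constant. By \eqref{cone}, the corresponding solution agrees with $u$ on $[T-r,T]\times B(x,10V^2r)$. Apply Lemma \ref{rigid} to it between the times $T-r$ and $T-\theta r$, and use the Lipschitz continuity of $u$. We obtain
\[
\big|u(T,x')-u\big(T-r,x'-rDH(P)\big)-rL_P\big|\le C\theta r\qquad\text{for all }x'\in B(x,4Vr).
\]
By Step 2, $u(T-r,\cdot)$ is therefore within $C\theta r$ of an affine function $\ell$ of slope $p$ on $B(x,3Vr)$.

Truncate $u(T-r,\cdot)$ between $\ell-C\theta r$ and $\ell+C\theta r$. The result is $M$-Lipschitz and is unchanged on that ball. Theorem \ref{T1} with $\lambda=0$, together with \eqref{cone}, gives
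\[
|Du(T,\cdot)-p|\le C\theta^\alpha\qquad\text{a.e. on }B(x,r).
\]

\step{4} We have $\alpha\le1$. For $|h|\le\exp(-\theta^{-8})\le r/2$, Steps 1 and 3 yield
\[
\|Du(T,\cdot+h)-Du(T,\cdot)\|_{{\bf L}^1(\square_R)}\le C\theta^\alpha .
\]
This proves \eqref{mod} with $\beta=\alpha/8$. Mollifying at a scale $0<h\le1/2$, we deduce that any $v_1,v_2\in S_T(\mathcal U_{[m,M]})$ satisfy
\[
\|v_1-v_2\|_{{\bf W}^{1,1}(\square_R)}\le C|\log h|^{-\beta}+Ch^{-1}\|v_1-v_2\|_{{\bf L}^\infty(\square_{R+1})}.
\]
A bounded set of $M$-Lipschitz functions on $\square_{R+1}$ has $\eta$-entropy at most $C\eta^{-2}$ in the uniform norm \cite{KT}. Taking $h=\exp(-C\ve^{-1/\beta})$ and $\eta=c\,\ve h$ gives \eqref{ent}, and hence precompactness.
\end{proof}

\section{A counter-example}
In this section we prove Theorem \ref{T3}. The leading term of $H$ is $|p|^8$, so $H$ is coercive and satisfies {\bf (H1)}. Moreover $H\ge0$, and $H$ vanishes on the two circles $|p-e_1|=1$ and $|p-e_2|=1$. Thus $DH=0$ on these circles, and {\bf (H2)} fails.

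\step{Step 1} On $(-2,2)^2$ consider the $\mathcal C^1$ functions
\[
u_\pm(x)=x_1+2-\sqrt{(x_1+2)^2+(1\pm x_2)_+^2},\qquad\tilde u_\pm(x_1,x_2)=u_\pm(x_2,x_1).
\]
They satisfy $|Du_\pm-e_1|=1$ and $|D\tilde u_\pm-e_2|=1$. Hence all four are classical stationary solutions of \eqref{HJ}. Their maximum $U$ is negative on $(-1,1)^2$ and vanishes on the rest of $(-2,2)^2$. Extend $U$ by zero to $\R^2$.

The function $U$ is $2$-Lipschitz. It is a stationary subsolution because it is locally a maximum of solutions, and it is a stationary supersolution because $H\ge0$. So $U$ is a nonzero stationary solution with compact support.

\step{Step 2} For $A\subset\mathbb Z^2$ and $\eta>0$, put
\[
U_{A,\eta}(x)=\eta\sum_{j\in A}U\Big(\frac x\eta-4j\Big).
\]
The terms have disjoint supports, so $U_{A,\eta}$ is again a $2$-Lipschitz stationary solution. It belongs to $\mathcal U_{[m,M]}$ when $\eta$ is small.

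For $A=\mathbb Z^2$ and $\eta\to0$, these functions converge uniformly to $0$, while $\|DU_{A,\eta}\|_{{\bf L}^1(\square_R)}$ has a positive limit. Hence $S_{T,R}(\mathcal U_{[m,M]})$ is not precompact in ${\bf W}^{1,1}(\square_R)$.

Finally, let $A$ range over the subsets of $\{j\in\mathbb Z^2:4\eta j\in\square_R\}$. This gives at least $2^{c\eta^{-2}}$ stationary solutions at mutual distance at least $\eta|U(0)|$ in ${\bf L}^\infty(\square_R)$. So the $\ve$-entropy in this norm is at least $c\,\ve^{-2}$. The matching upper bound holds for every bounded set of $M$-Lipschitz functions \cite{KT}.\qed

\end{document}
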